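\documentclass[english,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\title{Statistical Uncertainty Principle in Large Markov Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a fixed Markov chain is observed for an infinitely long time, the scaled
covariances of its observables and of the inferred entropic forces multiply to
the identity. For a complete set of observables, we determine this product at
finite time, with error bounds that are uniform over networks of all sizes. It
is governed by one additional matrix, built from occupation fluctuations. Along
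a mode with eigenvalue $x$, the product is $1+3x+x^{2}$ for directly inferred
forces, and $1+x$ is the best that any method of inference can guarantee. The
eigenvalue can be arbitrarily large even when every transition probability is
accurately known. A stalled molecular motor with many substeps is an example.
\end{abstract}
\maketitle

The maximum caliber principle assigns an entropic force to each counting
observable of a stochastic process \cite{presse}. Both fluctuate when they are
read from a trajectory of length $T$. Yang and Qian \cite{yq} showed that for a
Markov chain the empirical observables $\bar{\bg}$ and the inferred forces
$\bar{\bb}$ obey
\begin{equation}
T^{2}\Cov[\bar{\bg}]\,\Cov[\bar{\bb}]\to\bI\qquad(T\to\infty).\label{sup}
\end{equation}
This statistical uncertainty principle (SUP) carries the energy--temperature
relation of equilibrium theory \cite{mandelbrot,schlogl,uffink} over to
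dynamics.

The forces have since been developed into a theory of response and design for
flows on large networks \cite{yd1,yd2}. Equation~\eqref{sup}, however, takes the
long-time limit with the network held fixed. It does not say how much data a
large network requires, what holds with less data, or whether a better method of
inference would do with less. This paper answers these three questions.

The closest statistical results are of two kinds. For a fixed chain, Hayashi and
Watanabe established the Cram\'er--Rao theory behind Eq.~\eqref{sup} \cite{hw},
and curvature refinements of plug-in estimates have been studied recently
\cite{gtv}. For large chains, sample complexities are known for the transition
matrix \cite{wk} and the entropy rate \cite{han}. To our knowledge, neither line
of work gives the covariance of the forces, or their optimal error, when the
network grows with $T$.

For independent data, high dimension is known to limit the classical theory of
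exponential families \cite{portnoy} and to inflate the variance of likelihood
estimates \cite{sur}. Second-order terms appear in Bhattacharyya's bound
\cite{bhatt}, and they can dominate in the estimation of quadratic functionals
\cite{br,dn}. We find that slow relaxation amplifies such a term in a Markov
network, and we obtain its exact form. The proofs are in the Supplemental
Material.

\paragraph{Entropic forces of a Markov network}
Let $X_0,\dots,X_T$ be a stationary, irreducible, aperiodic chain on $n$ states
with a known set of allowed edges, which may include self-loops. An edge
$e=(i\mapsto j)$ has transition probability $P_e>0$ and flux $p_e=\pi_iP_e$. If
$k_i$ edges leave state $i$, the chain has $d=\sum_i(k_i-1)$ degrees of freedom.
We assume $d\geq1$ and $T\ge3$.

We take $d$ edge observables $\bg_e$ that are \emph{holographic} in the sense of
Ref.~\cite{yq}: their means $\langle\bg\rangle=\sum_ep_e\bg_e$ determine the
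chain. Occupations, traffics and cycle currents form such a set. Each $p_e$ and
$\pi_i$ is then an affine function of $\langle\bg\rangle$. For a prior chain
$P^{0}$ with the same edges, the entropy and the forces are
\begin{equation}
\varphi=\sum_ep_e\ln\frac{P_e}{P^{0}_e},\qquad
\bb=\nabla\varphi=\sum_e(\nabla p_e)\ln\frac{P_e}{P^{0}_e}.\label{force}
\end{equation}
Gradients are with respect to $\langle\bg\rangle$, so the vectors $\nabla p_e$
are known constants. The free energy $\psi(\bb)$ is the Legendre transform of
$\varphi$, and the two Hessians satisfy $\psi''=(\varphi'')^{-1}$.

Let $N_e$ count the transitions along $e$, and let $N_i$ count the departures
from $i$. We infer the forces by
\begin{equation}
\bar{\bb}_\alpha=\sum_{e=(i\mapsto j)}(\nabla p_e)
\ln\frac{N_e+\alpha}{(N_i+\alpha)P^{0}_e},\qquad0\le\alpha\le1,\label{plug}
\end{equation}
where any $N_e+\alpha$ or $N_i+\alpha$ below $1$ is replaced by $1$. The case
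$\alpha=0$ is direct inference from the empirical transition matrix. If all
edges are seen and $X_T=X_0$, it is exactly the force $\nabla\varphi(\bar{\bg})$
of Ref.~\cite{yq}, where $\bar{\bg}=\sum_eN_e\bg_e/T$. For $X_T\ne X_0$ the two
differ by an end-point term, of order $1/T$ for a fixed chain.

We write the uncertainty product in the symmetric form
\begin{equation}
\bU_\alpha=T\,(\psi'')^{1/2}\Cov[\bar{\bb}_\alpha]\,(\psi'')^{1/2}.
\end{equation}
Adding a gradient $\boldsymbol h_j-\boldsymbol h_i$ to $\bg_e$ changes
$\bar{\bg}$ only by an end-point term, and it leaves $\varphi$, $\psi$ and
$\bar{\bb}_\alpha$ unchanged. For a suitable gradient, $T\Cov[\bar{\bg}]=\psi''$
at every $T$. Then $\bU_\alpha$ has exactly the eigenvalues of the product in
Eq.~\eqref{sup}. Equation~\eqref{gauge} covers every other choice.

\paragraph{A second matrix emerges from occupation fluctuations.}
The matrix that controls the finite-data product is
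\begin{equation}
\bA=\frac1{2T}\sum_i(k_i-1)\,\boldsymbol a_i\boldsymbol a_i^{\top},\qquad
\boldsymbol a_i=(\psi'')^{1/2}\nabla\ln\pi_i.\label{A}
\end{equation}
The numbers $\Gamma_{ij}=\boldsymbol a_i\cdot\boldsymbol a_j/T$ are the
long-time covariances of the relative occupations $N_i/(T\pi_i)$. The nonzero
eigenvalues of $\bA$ are those of the matrix
$\frac12\sqrt{(k_i-1)(k_j-1)}\,\Gamma_{ij}$. They can be large even if every
entry is small, because a slow mode moves many occupations together.

Suppose, for instance, that all $k_i$ are equal, $\pi$ is uniform and $P$ is a
normal matrix. Each eigenvalue $\lambda\neq1$ of $P$ then gives the eigenvalue
\begin{equation}
x=\frac{d}{2T}\,\frac{1-|\lambda|^{2}}{|1-\lambda|^{2}}\label{x}
\end{equation}
of $\bA$. This is the number of forces, times the integrated correlation time of
the mode, divided by $T$.

Our error bounds involve two time scales. Let $p_*=\min_ep_e$, and let
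$\tau_i\geq0$ be the hitting time of state $i$. Put
\begin{align}
\theta&=\max\Big\{1/p_*,\ \max_{i,j}\E_j\tau_i\Big\},\\
\ell&=\min\{t:\ P^{t}(i,j)\geq\pi_j/2\ \text{for all }i,j\}.
\end{align}
Once $T\gg\theta\ln T$, every flux is measured with a small relative error. The
time $\ell$ is a mixing time. We set
\begin{equation}
\epsilon^{2}=\frac\theta T,\quad\kappa=\frac{\ell}{Tp_*},\quad
\eta^{2}=\epsilon^{2}(1+\kappa)+\frac{\kappa\ell}{T}.
\end{equation}
Below, $L=C(\ln T)^{C}$, and $C$ denotes a sufficiently large absolute constant.
It does not depend on the network, the transition probabilities, the observables
or $T$.

\paragraph{Uncertainty principle for finite data}
Our first result describes an experimenter who repeats a measurement of length
$T$ and applies Eq.~\eqref{plug} each time. Matrix inequalities are between
quadratic forms.

\smallskip\noindent\textbf{Theorem 1.} \emph{If $L\eta\leq1$, then}
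\begin{gather}
(1-L\eta)\,\mathbf B_\alpha\preceq\bU_\alpha\preceq(1+L\eta)\,\mathbf B_\alpha,
\nonumber\\
\mathbf B_\alpha=\big[\bI+(1-2\alpha)\bA\big]^{2}+\bA.\label{thm1}
\end{gather}

The error is relative, it holds in all directions at once, and $\bA$ need not be
small. Direct inference gives
\begin{equation}
\bU_0\simeq\bI+3\bA+\bA^{2}.
\end{equation}
Thus, along any sequence of networks with $L\eta\to0$, the SUP holds if and only
if $\|\bA\|\to0$. For a fixed chain, $\bA=O(1/T)$ and $\eta=O(T^{-1/2})$, and we
recover Eq.~\eqref{sup}. The classical half-count correction $\alpha=1/2$
\cite{anscombe} lowers the product to $\bI+\bA$.

Can another method do better? A constant guess has no variance, and it has no
error at the one chain where it is right. We must therefore measure mean squared
error and test the method on nearby chains too. For a direction $\by\ne0$,
define $\mathcal V=\mathcal V_1+\mathcal V_2$ by
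\begin{equation}
\mathcal V_1=\frac{\by^{\top}\varphi''\by}{T},\quad
\mathcal V_2=\sum_i\frac{k_i-1}{2T^{2}}(\by\cdot\nabla\ln\pi_i)^{2}.
\end{equation}
Here $\mathcal V_1$ is the variance that the SUP predicts for the force
$\by\cdot\bb$, and $\mathcal V$ corresponds to the product $\bI+\bA$.

\smallskip\noindent\textbf{Theorem 2.} \emph{Let $L\epsilon\leq1$ and
$\rho=\epsilon^{1/4}$. For every $\by\neq0$ and every function $F$ of the
trajectory, there is a chain $P'$ with the same edges such that}
\begin{equation}
\E_{P'}\big[F-\by\cdot\bb(P')\big]^{2}\geq(1-C\rho)\,\mathcal V(P).\label{thm2}
\end{equation}
\emph{The chain $P'$ is close to $P$: it has $|p'_e/p_e-1|\leq2\rho$ for all
$e$, $\theta(P')\leq2\epsilon T$, and
$|\mathcal V_m(P')-\mathcal V_m(P)|\leq C\rho\,\mathcal V(P)$ for $m=1,2$.}

\smallskip\noindent\textbf{Theorem 3.} \emph{There is an explicit estimator
$\tilde{\bb}$, constructed without knowledge of $P$, such that for every chain
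with $L\epsilon\leq1$ and every $\by$,}
\begin{equation}
\E_P\big[\by\cdot(\tilde{\bb}-\bb)\big]^{2}\leq(1+C/\ln T)\,\mathcal V(P).
\end{equation}

Theorems 2 and 3 assume neither unbiasedness nor a bound on $\ell$. If
$T/\theta$ exceeds a large enough power of $\ln T$, Theorem 3 also applies to
the chains $P'$ of Theorem 2. The two bounds then match, constant included:
\emph{the best uncertainty product that can be guaranteed is $\bI+\bA$.}

In particular, let $\by$ correspond to the largest eigenvalue $x$ of $\bA$. At
$P'$, the mean squared error exceeds the SUP value $\mathcal V_1(P')$ by a
factor of at least $(1-C\rho)(1+x)/[1+C\rho(1+x)]$. As $\epsilon\to0$, some
method of inference can therefore achieve the SUP on all nearby chains if and
only if $\|\bA\|\to0$.

\paragraph{A motor with many substeps as an example}
The mechanical swing of a motor can be resolved into many diffusive substeps
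\cite{yd2}. As a minimal model, take a ring of $n\geq3$ states. The motor steps
forward, steps backward or waits, with fixed positive probabilities $q_+$, $q_-$
and $1-q_+-q_-$. The case $n=3$ has the network of the motor in Ref.~\cite{yq}.
The experimenter does not know that the ring is homogeneous, and infers all
$d=2n$ forces.

With $S=q_++q_-$ and $J=q_+-q_-$, Eq.~\eqref{x} gives
\begin{equation}
x_m=\frac nT\left[\frac{S}{S^{2}\sin^{2}\frac{\pi m}{n}
+J^{2}\cos^{2}\frac{\pi m}{n}}-1\right]
\end{equation}
for the Fourier modes $m=1,\dots,n-1$ of the occupation.

A running motor has $J\neq0$, so $\theta=O(n)$ and $x_m=O(n/T)$. By Theorem 3,
the SUP can be achieved as soon as $T$ exceeds $n$ by logarithmic factors.

A stalled motor has $J=0$. Now $\theta$ and $\ell$ are of order $n^{2}$
\cite{lp}, and for large $n$,
\begin{equation}
x_1\simeq\frac{n^{3}}{\pi^{2}ST},\qquad
\eta^{2}=O\Big(\frac{n^{2}}{T}+\frac{n^{5}}{T^{2}}\Big).
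\end{equation}
Up to logarithms, $n^{2}$ steps determine every transition probability, and
Theorem 1 applies after $n^{5/2}$ steps. Yet the SUP requires $T\gg n^{3}$. At
$T\simeq n^{3}/(\pi^{2}S)$, the product for the slowest mode tends to $5$ under
direct inference and to $2$ under optimal inference. For $T=n^{\gamma}$ with
$2<\gamma<3$, even the optimal product diverges.

\paragraph{Summary}
For holographic observables, we have replaced the limit in Eq.~\eqref{sup} by a
finite-data law that is uniform over networks. The product is
$\bI+3\bA+\bA^{2}$ for direct inference and $\bI+\bA$ for optimal inference. On
a homogeneous network, the original SUP requires many correlation times of the
slowest mode \emph{for each force that is inferred}.

We have not treated models in which some forces are known in advance. We also
leave open whether Theorem 1 holds under the weaker condition of Theorems 2
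and 3.

\onecolumngrid
\section*{Supplemental Material}

\subsection*{A. Notation and counting estimates}

The constants $c,C>0$ and those in $O(\cdot)$ are absolute and may change from
line to line. We write $a\lesssim b$ for $a\leq C(\ln T)^{C}b$. The constant in
$L$ is chosen last, so any quantity $\lesssim\epsilon$ is small. An event is
\emph{negligible} if its probability is at most $T^{-C_0}$, with the absolute
constant $C_0$ as large as needed. There are at most $1/p_*\leq T$ edges, so
negligibility survives unions over states, edges and times. The norm
$\|\cdot\|_2$ is the root mean square of a random variable, and $\|\cdot\|_\pi$
is the norm of $L^{2}(\pi)$.

Put $\mu_i=T\pi_i$ and $\mu_e=Tp_e$, and write $e\in i$ if $e$ leaves $i$. Since
$\pi_i\geq k_ip_*$,
\begin{equation}
\mu_e\geq\epsilon^{-2},\qquad k_i\leq\mu_i,\qquad
\ell k_i/\mu_i\leq\kappa.\label{basic}
\end{equation}

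We use three standard inequalities.
\begin{itemize}
\item \emph{Bernstein--Freedman} \cite{freedman}. A martingale that starts at
zero, has increments bounded by $a$ and has predictable variance at most $b$
reaches modulus $z$ with probability at most $2\exp[-z^{2}/(2b+2az/3)]$.
\item \emph{Efron--Stein} \cite{blm}. The variance of a function of independent
variables is at most half the sum of the mean squared changes caused by
resampling one variable.
\item \emph{Van Trees} \cite{gl}. Let a scalar parameter of a smooth family have
a smooth prior density that vanishes at the ends of its interval. Every
estimator has Bayes squared error at least $1/(\bar I+I_0)$, where $\bar I$ is
the mean Fisher information of the data and $I_0$ is that of the prior.
\end{itemize}

\emph{Stacks.} Following Billingsley \cite{billingsley}, we give each state $i$
an independent stack of i.i.d.\ cards, each showing an edge $e\in i$ with
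probability $P_e$. At each departure the chain uses the next card of its current
stack. Let $N_i(t)$ be the number of cards of stack $i$ used by time $t$. If
$Y_i(r)$ is a martingale in the cards of stack $i$, then $Y_i(N_i(t))$ is a
martingale in time. For different $i$ these martingales are orthogonal, because
they never move at the same step.

\emph{Directions.} Given $\by$, define $u$ and $v$ by
\[
\by\cdot\nabla\pi_i=\pi_iu_i,\qquad
\by\cdot\nabla p_e=p_e(u_i+v_e)\quad(e\in i).
\]
Then $v$ lies in the $d$-dimensional space
$\mathcal H=\{v:\sum_{e\in i}P_ev_e=0\text{ for all }i\}$, which we equip with
$\langle v,v'\rangle=\sum_ep_ev_ev'_e$. Differentiating Eq.~\eqref{force} gives
$\by^{\top}\varphi''\by=\|v\|^{2}$. We identify $v$ isometrically with
$(\varphi'')^{1/2}\by$, so that
\begin{equation}
\langle v,\bU_\alpha v\rangle=T\Var(\by\cdot\bar{\bb}_\alpha),\qquad
\langle v,\bA v\rangle=\frac1{2T}\sum_i(k_i-1)u_i^{2},\qquad
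T\mathcal V=\langle v,(\bI+\bA)v\rangle.\label{forms}
\end{equation}

For a state function $f$, let $h$ solve $h-Ph=f-\pi(f)$, and define
$Df\in\mathcal H$ by $(Df)_{i\mapsto j}=h_j-(Ph)_i$. With
$e_t=(X_t\mapsto X_{t+1})$,
\begin{equation}
\sum_{t<T}[f(X_t)-\pi(f)]=\sum_{t<T}(Df)_{e_t}+h(X_0)-h(X_T).\label{poisson}
\end{equation}
The flow $\by\cdot\nabla p_e$ is conserved at each state and sums to zero. Hence
\[
\langle v,Df\rangle=\sum_{e=(i\mapsto j)}p_ev_eh_j
=\sum_i\pi_iu_i(h-Ph)_i=\sum_i\pi_iu_if_i,
\]
which is the usual fluctuation--response identity (see, e.g., \cite{yd2}). Thus
$b_i=D(\mathbf 1_i/\pi_i)$ satisfies $\langle v,b_i\rangle=u_i$ and represents
$\boldsymbol a_i$. Equation~\eqref{poisson} now gives the stated meaning of
$\Gamma$. The identity $\|Df\|^{2}=\|h\|_\pi^{2}-\|Ph\|_\pi^{2}$, evaluated in
an eigenbasis of $P$, gives Eq.~\eqref{x}.

In the same way, any centered linear combination of the observables can be
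written as $v_e+h_i-h_j$ with $v\in\mathcal H$. The martingale $\sum_ev_eN_e$
has variance exactly $T\|v\|^{2}$. Let $t_g$ be the maximum of
$\Var_\pi(h)/\|v\|^{2}$ over these combinations. For $T\geq4t_g$,
\begin{equation}
\big(1-2\sqrt{t_g/T}\big)^{2}\psi''\preceq T\Cov[\bar{\bg}]\preceq
\big(1+2\sqrt{t_g/T}\big)^{2}\psi''.\label{gauge}
\end{equation}
The ordered eigenvalues of $T^{2}\Cov[\bar{\bg}]\Cov[\bar{\bb}_\alpha]$ and of
$\bU_\alpha$ therefore agree within these factors. Removing the gradient from
$\bg$ makes $t_g=0$.

Finally, let $\Pi$ be the matrix whose rows equal $\pi$. Then
$P^{\ell}=\frac12\Pi+\frac12\tilde P$, where $\tilde P$ is stochastic and
preserves $\pi$. So $P^{\ell}$ at least halves the norm of a centered function,
and
\begin{equation}
\sum_{t\geq0}\|(P^{t}-\Pi)f\|_\pi\leq2\ell\|f\|_\pi.\label{mix}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\theta_i=\max_j\E_j\tau_i$ and
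$B_i(t)=\sum_{t'<t}b_i(e_{t'})$. Then $\theta_i\leq2\ell/\pi_i$,
$|b_i(e)|\leq\theta_i$ and $\|b_i\|^{2}\leq4\theta_i$. If $T\geq\theta$, then
for any initial state, $t\leq T$ and $0<z\leq1$,}
\[
\Prob(|B_i(t)|>zT)+\Prob(|N_i-\mu_i|>z\mu_i)\leq Ce^{-cz^{2}T/\theta_i},\qquad
\Prob(|N_e-\mu_e|>z\mu_e)\leq Ce^{-cz^{2}T/\theta}.
\]

\noindent\emph{Proof.} Every $\ell$ steps, the chain is at $i$ with conditional
probability at least $\pi_i/2$. This bounds $\theta_i$. By first-step analysis
and Kac's formula, $h_i(j)=-\E_j\tau_i$ solves the Poisson equation for
$\mathbf 1_i/\pi_i$. Hence $|b_i|\leq\theta_i$ and
$\|b_i\|^{2}=\pi[(h_i-Ph_i)(h_i+Ph_i)]\leq4\theta_i$.

Consider a block of at most $\lceil\theta_i\rceil$ steps. By
Eq.~\eqref{poisson}, its number of visits to $i$, divided by $\pi_i$, has mean
at most $3\theta_i$ from every start. Ordering the visit times and using the
Markov property bounds its $m$th moment by $m!(3\theta_i)^{m}$. The block
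increments $\Delta$ of $B_i$ therefore satisfy
$\E[e^{\lambda\Delta}\mid\text{past}]\leq e^{C\lambda^{2}\theta_i^{2}}$ for
$|\lambda|\leq c/\theta_i$. Chernoff's method gives the bound for $B_i$, and
Eq.~\eqref{poisson} transfers it to $N_i$. On $\{N_i\leq2\mu_i\}$, the
difference $N_e-P_eN_i$ is a partial sum of at most $2\mu_i$ centered Bernoulli
variables. Bernstein--Freedman gives the last bound. \hfill$\square$

\subsection*{B. Decoupling the stacks}

The stacks are independent, but the numbers $N_i$ depend on all of them. The
next lemma controls this dependence without losing a factor of $n$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $T\geq\ell$. For each $i$ and
$r\ge0$, let $\chi_i(r)$ be a function of the first $r$ cards of stack $i$, with
$|\chi_i(r)|\leq\delta_i$. Suppose that it vanishes outside a deterministic set
of $\nu_i$ values of $r$. Then}
\[
\Var\sum_i\sum_{r<N_i}\chi_i(r)\leq C\sum_i\delta_i^{2}(\nu_i^{2}+\ell\mu_i).
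\]

\noindent\emph{Proof.} By splitting into positive and negative parts, we may
assume $0\leq\chi_i\leq\delta_i$. For a word $w$ of cards of stack $i$, put
$J_i(w)=\sum_{r<|w|}\chi_i(r)$. Let $G_i(t,j,w)$ be the expectation of $J_i$
after we append to $w$ the cards that a fresh $t$-step chain started at $j$ uses
at $i$. For $t\leq0$ it equals $J_i(w)$. Put
\[
W_i(t,w)=G_i(t,i,w),\qquad\bar G_i(t,w)=\sum_j\pi_jG_i(t,j,w),\qquad
m_i(t)=\E_iN_i(t),
\]
with $m_i(t)=0$ for $t\leq0$. Then $G_i(t,j,w)=\E_jW_i(t-\tau_i,w)$. One more
step adds between $0$ and $\delta_i$ to $J_i$, and only if the chain is at $i$.
Therefore
\begin{equation}
0\leq W_i(t+1,w)-W_i(t,w)\leq\delta_i[m_i(t+1)-m_i(t)],\qquad
0\leq\bar G_i(t+1,w)-\bar G_i(t,w)\leq\delta_i\pi_i.\label{mono}
\end{equation}

\emph{Dependence on the position.} The splitting of $P^{\ell}$ gives a strong
stationary time $\tau^*$ with mean $2\ell$ \cite{ad}: the chain after $\tau^*$
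is stationary and independent of $\tau^*$. Ignoring the visits to $i$ before
$\tau^*$ can only delay the hitting time. By Eq.~\eqref{mono},
\[
G_i(t,j,w)\geq\E\bar G_i(t-\tau^*,w)\geq\bar G_i(t,w)-2\ell\delta_i\pi_i.
\]
The same argument applies to $\delta_i-\chi_i$. It gives
$G_i-\bar G_i\leq\delta_i[Z_t(j,i)+2\ell\pi_i]$, where
$Z_t=\sum_{t'<t}(P^{t'}-\Pi)$. Together, the two bounds imply
$|G_i-\bar G_i|\leq\delta_i[Z_t(j,i)+6\ell\pi_i]$ for every $w$. By
Eq.~\eqref{mix},
\begin{equation}
\Big\|\sum_i\sup_w|G_i(t,\cdot,w)-\bar G_i(t,w)|\Big\|_\pi
\leq8\ell\|\delta\|_\pi.\label{position}
\end{equation}

\emph{Dependence on one card.} Let $e$ be a fresh card, and let $\tau$ be the
time needed to hit $i$ from its end point. For $t\geq0$,
\[
W_i(t+1,w)=\E W_i(t-\tau,we),\qquad m_i(t+1)=1+\E m_i(t-\tau).
\]
By Eq.~\eqref{mono}, $\E W_i(t,we)-W_i(t+1,w)$ lies between $0$ and
$\delta_i[m_i(t)-m_i(t+1)+1]$. Adding the first inequality of Eq.~\eqref{mono}
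shows that $\E W_i(t,we)-W_i(t,w)\in[0,\delta_i]$. This also holds for $t<0$.
Averaging over the stationary hitting time gives
\begin{equation}
0\leq\E\bar G_i(t,we)-\bar G_i(t,w)\leq\delta_i.\label{card}
\end{equation}

\emph{Blocks.} Let $w_i(t)$ be the word used by time $t$. The Doob martingale of
$J_i(w_i(T))$ is $G_i(T-t,X_t,w_i(t))$. Cut $[0,T]$ into at most $2T/\ell$
blocks of length at most $\ell$. Let $\Delta_i$ be the increment of this
martingale over a block $[t,t']$. Replace $G_i$ by $\bar G_i$ at both ends, and
then replace $\bar G_i(T-t,w_i(t))$ by $\bar G_i(T-t',w_i(t))$. What remains is
\[
\bar G_i(T-t',w_i(t'))-\bar G_i(T-t',w_i(t)).
\]
By Eq.~\eqref{card}, this is an increment $M_i$ of a martingale of stack $i$,
plus a drift of at most $\delta_i$ per visit to $i$. Thus $\Delta_i=M_i+E_i$,
where Eqs.~\eqref{mono} and \eqref{position} and stationarity give
$\|\sum_i|E_i|\|_2\leq18\ell\|\delta\|_\pi$. The $M_i$ are orthogonal, so
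\[
\E\Big(\sum_i\Delta_i\Big)^{2}\leq2\sum_i\E M_i^{2}+2\E\Big(\sum_i|E_i|\Big)^{2}
\leq4\sum_i\E\Delta_i^{2}+C\ell^{2}\|\delta\|_\pi^{2}.
\]
We sum over blocks. The initial state contributes a variance of at most
$64\ell^{2}\|\delta\|_\pi^{2}$, by Eq.~\eqref{position}. The total is at most
$4\sum_i\Var J_i(w_i(T))+C\ell T\|\delta\|_\pi^{2}$. Since
$0\leq J_i\leq\delta_i\nu_i$, the lemma follows. \hfill$\square$

\subsection*{C. Proof of Theorem 1}

The hypothesis implies $T\geq\ell$. States with $k_i=1$ contribute nothing to
the forces, and we omit them from the sums. Put
\[
s_i^{2}=\sum_{e\in i}\mu_ev_e^{2}+(k_i-1)u_i^{2},\qquad
s^{2}=\sum_is_i^{2}=T\langle v,(\bI+2\bA)v\rangle.
\]
Let $N_e[r]$ count the edge $e\in i$ among the first $r$ cards. Define
\[
\xi_i=\frac r{\mu_i}-1,\quad
\zeta_e=\frac{N_e[r]-rP_e}{\sqrt{\mu_e}},\quad
V_i=\sum_{e\in i}\sqrt{\mu_e}\,v_e\zeta_e,\quad
Q_i=\sum_{e\in i}\zeta_e^{2}-(k_i-1)\frac r{\mu_i}.
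\]
If the next card is $e$, then
\begin{equation}
\Delta V_i=v_e,\qquad
\Delta Q_i=\frac{2\zeta_e}{\sqrt{\mu_e}}
+\Big(\frac1{\mu_e}-\frac{k_i}{\mu_i}\Big).\label{incr}
\end{equation}
Both $V_i$ and $Q_i$ are martingales in $r$.

By Lemma 1 and Bernstein--Freedman, the following bounds hold outside a
negligible event:
\begin{equation}
|N_i-\mu_i|\lesssim\mu_i\sqrt{\theta_i/T},\qquad
|B_i(t)|\lesssim\sqrt{T\theta},\qquad
|\zeta_e(r)|\lesssim1\quad(r\leq2\mu_i).\label{good}
\end{equation}
Each term below is bounded by $s$ times a fixed power of $T$, and
$\epsilon^{2}\geq1/T$. Negligible events therefore do not affect our moment
bounds. When we \emph{stop} a stack, we do so at $r=\lfloor2\mu_i\rfloor$ or at
the first violation of the last bound in Eq.~\eqref{good}, whichever comes
first.

\emph{Step 1: expansion.} On the event \eqref{good},
$T\by\cdot(\bar{\bb}_\alpha-\bb)=\sum_i\Phi_i(N_i)$. Here, with
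$\omega=\mu_e^{-1/2}\leq\epsilon$,
\[
\Phi_i=\sum_{e\in i}\mu_e(u_i+v_e)\Lambda_e,\qquad
\Lambda_e=\ln(1+\xi_i+\omega\zeta_e+\alpha\omega^{2})
-\ln(1+\xi_i+\alpha P_e\omega^{2}).
\]
Dropping indices, define
\[
f_1=\frac\Lambda\omega-\zeta(1-\xi),\qquad
f_2=\frac\Lambda{\omega^{2}}-\frac{\zeta}{\omega(1+\xi)}
+\zeta^{2}\Big(\frac12-\xi\Big)+(1-P_e)[\xi^{2}-\alpha(1-\xi)].
\]
Put $R_e=\sqrt{\mu_e}\,v_ef_1+u_if_2$ and $R_i=\sum_{e\in i}R_e$. Since
$\sum_{e\in i}\sqrt{\mu_e}\,\zeta_e=0$, we have the exact identity
\begin{equation}
\Phi_i=V_i-\tfrac12u_iQ_i+(\tfrac12-\alpha)(k_i-1)u_i(\xi_i-1)
-\xi_i(V_i-u_iQ_i)+R_i.\label{expand}
\end{equation}
Taylor's formula in $\omega$ reads
\[
\Lambda=\frac{\omega\zeta}{1+\xi}+\omega^{2}\Big[\frac{\alpha(1-P_e)}{1+\xi}
-\frac{\zeta^{2}}{2(1+\xi)^{2}}\Big]+\omega^{3}\Lambda_3.
\]
For $|\xi|\lesssim\epsilon$ and $|\zeta|\lesssim1$, the function $\Lambda_3$ and
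its first two derivatives in $(\xi,\zeta)$ are $\lesssim1$. So each of $f_1,f_2$
is $\xi^{2}$ times a function with these bounds, plus $\omega$ times another.
With $\gamma_e=\sqrt{\mu_e}|v_e|+|u_i|$, it follows that
\begin{equation}
|\partial_\xi R_e|+|\partial_\zeta R_e|+|\partial_\zeta^{2}R_e|
\lesssim\epsilon\gamma_e,\qquad
\sum_{e\in i}\gamma_e^{2}\leq4s_i^{2}.\label{deriv}
\end{equation}

\emph{Step 2: the remainder.} Let $[r_i^{-},r_i^{+}]$ be the deterministic
integer window that Eq.~\eqref{good} gives for $N_i$. By Lemma 1, its length is
$\nu_i\lesssim\sqrt{\ell\mu_i}$.

The variables $R_i(r_i^{-})$ are independent. Clip each $\zeta_e$ in them at the
threshold of Eq.~\eqref{good}. Resampling one card changes at most two of the
$\zeta_e$, each by at most $\mu_e^{-1/2}$. Efron--Stein gives
\begin{equation}
\Var R_i(r_i^{-})\lesssim r_i^{-}\sum_{e\in i}P_e\,\epsilon^{2}\gamma_e^{2}/\mu_e
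\lesssim\epsilon^{2}s_i^{2}.\label{es}
\end{equation}

Inside the window we stop the stack. By Eq.~\eqref{deriv}, one more card changes
$R_i$ by $\sum_e\partial_\zeta R_e\,\Delta\zeta_e$, up to an error
$\lesssim\epsilon\sum_e\gamma_e[(\Delta\zeta_e)^{2}+1/\mu_i]$. The linear term
has conditional mean zero and conditional variance
$\lesssim\epsilon^{2}s_i^{2}/\mu_i$. If the card is $e$, the error is
$\lesssim\epsilon(\gamma_e/\mu_e+\sqrt{k_i}\,s_i/\mu_i)$. By Eq.~\eqref{basic},
the whole increment has conditional variance $\lesssim\epsilon^{2}s_i^{2}/\mu_i$
and drift at most $\delta_i\lesssim\epsilon\sqrt{k_i}\,s_i/\mu_i$ in modulus.
The martingale parts are orthogonal, and Lemma 2 applies to the drifts. Hence
\begin{equation}
\Var\sum_iR_i(N_i)\lesssim\epsilon^{2}s^{2}+\sum_i\ell\mu_i\delta_i^{2}
\lesssim\epsilon^{2}(1+\kappa)s^{2}.\label{rem}
\end{equation}

\emph{Step 3: the product term.} Let $Y_i(t)$ be the stopped martingale
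$V_i-u_iQ_i$, evaluated at $r=N_i(t)$. By Eq.~\eqref{incr}, a card changes it by
$\lesssim s_i$, with conditional variance $\lesssim s_i^{2}/\mu_i$. For
deterministic numbers $z_i$, Bernstein--Freedman therefore gives
\begin{equation}
\Big|\sum_iz_iY_i(t)\Big|^{2}\lesssim\sum_iz_i^{2}s_i^{2}\label{free}
\end{equation}
outside a negligible event. We impose this simultaneously for $z_i=h_i(j)$ and
$z_i=b_i(e)$, over all $j$, $e$ and $t$. It may then be used at the random state
and edge of the chain. Equation~\eqref{poisson} and summation by parts give
\[
T\sum_i\xi_i(N_i)Y_i(T)=\sum_i[h_i(X_0)-h_i(X_T)]Y_i(T)
+\sum_{i,t}B_i(t)\Delta Y_i(t)+\sum_{i,t}Y_i(t)b_i(e_t)
+\sum_{i,t}b_i(e_t)\Delta Y_i(t),
\]
where $\Delta Y_i(t)=Y_i(t+1)-Y_i(t)$. We bound the four sums in turn.
\begin{itemize}
\item The first is $\lesssim\theta s$, by Eq.~\eqref{free}.
\item The second is a martingale with second moment $\lesssim T\theta s^{2}$, by
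Eq.~\eqref{good}.
\item The third is a martingale. By Eq.~\eqref{free} and stationarity, its
second moment is $\lesssim T\sum_i\|b_i\|^{2}s_i^{2}\leq4T\theta s^{2}$.
\item In the fourth, the terms with index $i$ depend only on the cards of stack
$i$. The martingale parts have total variance $\lesssim\theta^{2}s^{2}$. Since
$\sum_{e\in i}P_eb_i(e)^{2}\leq4\theta/\pi_i$, Cauchy--Schwarz shows that the
drift per card is $\lesssim\sqrt{T\theta}\,s_i/\mu_i$. By Lemma 2 with
$\nu_i\leq2\mu_i$, the drifts have total variance
$\lesssim T\theta(1+\kappa)s^{2}$.
\end{itemize}
Dividing by $T^{2}$, we obtain
\begin{equation}
\Var\sum_i\xi_i(N_i)Y_i(T)\lesssim\epsilon^{2}(1+\kappa)s^{2}.\label{prod}
\end{equation}

\emph{Step 4: the main term.} Put $f_i=(k_i-1)u_i/(2\mu_i)$. Then $Df=\bA v$ and
$\|f\|_\pi^{2}\leq s^{2}/(4T^{2}p_*)$. By Eqs.~\eqref{poisson} and \eqref{mix},
\[
\frac12\sum_i(k_i-1)u_i\,\xi_i(N_i)=\sum_e(\bA v)_eN_e+h(X_0)-h(X_T),\qquad
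\|h(X_0)-h(X_T)\|_2^{2}\leq\frac{4\kappa\ell}{T}s^{2}.
\]
Let $v'=[\bI+(1-2\alpha)\bA]v$, and define $V_i'$ and $s_i'$ with $v'$ in place
of $v$, keeping $u$ unchanged. Let $Y_i'=V_i'-\frac12u_iQ_i$. By
Eqs.~\eqref{expand}, \eqref{rem} and \eqref{prod},
\begin{equation}
\Var\Big[T\by\cdot\bar{\bb}_\alpha-\sum_iY_i'(N_i)\Big]\lesssim\eta^{2}s^{2}.
\label{approx}
\end{equation}

The $Y_i'(N_i)$ are centered and orthogonal. On the event \eqref{good}, the
conditional variance of $Y_i'$ per card is $\lesssim s_i'^{2}/\mu_i$. Replacing
$N_i$ by $\lfloor\mu_i\rfloor$ therefore changes $\E Y_i'^{2}$ by
$\lesssim\epsilon s_i'^{2}$. By Eq.~\eqref{incr}, an increment of $Y_i'$ is
\[
v_e'-\frac{u_i\zeta_e}{\sqrt{\mu_e}}
-\frac{u_i}{2}\Big(\frac1{\mu_e}-\frac{k_i}{\mu_i}\Big).
\]
At a deterministic $r$ we have $\E\zeta_e=0$ and
$\E\sum_{e\in i}\zeta_e^{2}=(k_i-1)r/\mu_i$. The middle term is thus
uncorrelated with the other two, and its second moment is
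$u_i^{2}(k_i-1)r/\mu_i^{2}$. The last term has second moment at most
$\epsilon^{2}k_iu_i^{2}/\mu_i$. Summing over $r<\lfloor\mu_i\rfloor$ gives
\begin{equation}
\E Y_i'(\lfloor\mu_i\rfloor)^{2}=\sum_{e\in i}\mu_ev_e'^{2}
+\tfrac12(k_i-1)u_i^{2}+O(\epsilon s_i'^{2}).\label{row}
\end{equation}
Hence $\Var\sum_iY_i'(N_i)$ equals
$T(\|v'\|^{2}+\langle v,\bA v\rangle)=T\langle v,\mathbf B_\alpha v\rangle$, with
relative error $\lesssim\epsilon$.

For $x\geq0$ we have $[1+(1-2\alpha)x]^{2}+x\geq(1+x)/4$. Therefore
$s^{2}\leq8T\langle v,\mathbf B_\alpha v\rangle$. Equations~\eqref{forms} and
\eqref{approx} and the triangle inequality now prove Eq.~\eqref{thm1}.
\hfill$\square$

\subsection*{D. Proof of Theorem 2}

We compare the trajectory with independent samples from the stacks, as in
Ref.~\cite{han}. We perturb with random signs, as is customary for quadratic
functionals \cite{br}. To obtain the exact constant, we let one parameter
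control both a mean shift and the density of the random signs.

\emph{Step 1: one coin for each force.} Order the edges that leave each state.
To leave $i$, toss up to $k_i-1$ coins in turn. Take the edge of the first coin
that shows heads, or the last edge if none does. There are $d$ coins in all.

For a coin $o$, let $\mu_o^{+}$ be $\mu_e$ for its own edge, and let $\mu_o^{-}$
be the sum of $\mu_e$ over the later edges. Put $\mu_o=\mu_o^{+}+\mu_o^{-}$, so
that heads has probability $q_o=\mu_o^{+}/\mu_o$. Let $a_o^{\pm}$ be the
$\mu$-weighted averages of $u_i+v_e$ over the same two sets of edges, and let
$\bar a_o=|a_o^{+}|+|a_o^{-}|$.

Define $P'$ by $q_o'=q_o+\delta_o\sqrt{q_o(1-q_o)/\mu_o}$. Then
$T\by\cdot[\bb(P')-\bb(P)]=\sum_of_o(\delta_o)$, where for
$\epsilon|\delta_o|\le1/2$,
\begin{gather}
f_o(\delta_o)=\mu_o^{+}a_o^{+}\ln\frac{q_o'}{q_o}
+\mu_o^{-}a_o^{-}\ln\frac{1-q_o'}{1-q_o}
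=l_o\delta_o-\tfrac12a_o\delta_o^{2}+O(\epsilon\bar a_o|\delta_o|^{3}),
\label{coin}\\
l_o=\sqrt{\mu_oq_o(1-q_o)}\,(a_o^{+}-a_o^{-}),\qquad
a_o=(1-q_o)a_o^{+}+q_oa_o^{-}.\nonumber
\end{gather}
Decomposing the variance of $v_e$ along the successive tosses gives
$\sum_ol_o^{2}=T\|v\|^{2}=T^{2}\mathcal V_1$.

A $\mu$-weighted average of $v$ over $m$ edges leaving $i$ has square at most
$\epsilon^{2}m^{-1}\sum_{e\in i}\mu_ev_e^{2}$. Summing over the coins of each
state $i$ gives $\sum_o(a_o^{\pm}-u_i)^{2}\lesssim\epsilon^{2}T\|v\|^{2}$. Also
$|v_e|\leq\sqrt\theta\|v\|$, and $|u_i|\leq2\sqrt\theta\|v\|$ by Lemma 1.
Consequently
\begin{equation}
\sigma^{2}:=\sum_o\big(l_o^{2}+\tfrac12a_o^{2}\big)=[1+O(\rho)]\,T^{2}\mathcal V,
\qquad\sum_o\bar a_o^{2}\leq C\sigma^{2},\qquad
\max_o\bar a_o\leq C\epsilon\sigma.\label{sigma}
\end{equation}

\emph{Step 2: a random perturbation.} Let $K=1/\rho$, and recall that
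$\epsilon=\rho^{4}$. Draw $z\in[-K,K]$ with density $K^{-1}\cos^{2}(\pi z/2K)$,
whose Fisher information is $\pi^{2}\rho^{2}$. Given $z$, put
\[
\delta_o=m_o+j_o,\qquad m_o=\frac{zl_o}\sigma,\qquad
\omega_o=\frac{K|a_o|-za_o}{\sigma\rho^{2}}\in[0,C\rho].
\]
The $j_o$ are independent. They equal $\pm\rho$ with probability $\omega_o/2$
each, and $0$ otherwise. Note that $\sum_om_o^{2}\leq K^{2}$ and
$|\delta_o|\leq K+1$.

Given $z$, the sum of the first two terms of Eq.~\eqref{coin} has mean
\[
\sum_o\big[l_om_o-\tfrac12a_o(m_o^{2}+\rho^{2}\omega_o)\big]
=z\sigma+c_0+O(\epsilon K^{2}\sigma),\qquad
c_0=-\frac K{2\sigma}\sum_oa_o|a_o|.
\]
Its variance is at most
$C\rho^{2}\sum_o(l_o^{2}+a_o^{2}m_o^{2}+a_o^{2})\leq C\rho^{2}\sigma^{2}$. For
the cubic terms we have $\sum_o\bar a_o|m_o|^{3}\leq C\epsilon K^{3}\sigma$ and
$\|\sum_o\bar a_o|j_o|^{3}\|_2\leq C\rho^{3}(K/\rho^{2}+1)\sigma\le C\sigma$.
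They contribute $O(\epsilon\sigma)$. Thus
\begin{equation}
\big\|T\by\cdot[\bb(P')-\bb(P)]-c_0-z\sigma\big\|_2\leq C\rho\sigma.
\label{target}
\end{equation}

\emph{Step 3: the information about $z$.} Suppose that we observe
$n_o=\lceil(1+\rho)\mu_o\rceil$ tosses of each coin. Fix a coin and drop its
index. Let $\E_m$ refer to the displacement $\delta=m$. Let $Z$ be the number of
heads, centered under $\E_m$ and divided by $\sqrt{\mu q(1-q)}$. Under the
mixture over $j$, we have $\E Z^{2}=1+O(\rho)$.

If $j$ were known, the score for $m$ would be $[1+O(\epsilon K)](Z-jn/\mu)$. The
score of the mixture is the conditional expectation of this quantity given the
tosses. It therefore differs from $Z$ by $O(\rho)$ in $\|\cdot\|_2$.

Let $\mathcal L$ be the likelihood ratio of the equal mixture of
$\delta=m\pm\rho$ to $\delta=m$. The score for $\omega$ is
$\Sigma=(\mathcal L-1)/(1-\omega+\omega\mathcal L)$. The mean number of heads is
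linear in $\delta$, so $\E[Z\Sigma]=\E_m[Z(\mathcal L-1)]=0$. Moreover, with
$\gamma=[1+O(\epsilon K)]\rho^{2}/\mu$,
\[
(1-\omega)\,\E\Sigma^{2}\leq\E_m(\mathcal L-1)^{2}
=\tfrac12[(1+\gamma)^{n}+(1-\gamma)^{n}]-1\leq\cosh(n\gamma)-1
=\tfrac12\rho^{4}[1+O(\rho)].
\]
Since $dm/dz=l/\sigma$ and $d\omega/dz=-a/(\sigma\rho^{2})$, the coin carries
information at most $[1+O(\rho)](l^{2}+a^{2}/2)/\sigma^{2}$. The coins are
independent given $z$, so the total is at most $1+O(\rho)$. By van Trees, every
estimator $\hat z$ based on the tosses and on independent randomness satisfies
\begin{equation}
\|\hat z-z\|_2\geq1-C\rho.\label{vt}
\end{equation}

\emph{Step 4: most perturbed chains are close to $P$.} Let $\mathcal G$ be the
event that, from every initial state, the tosses generate a trajectory that has
$|N_e-\mu_e|\leq\rho\mu_e$ for all $e$ and visits every state by time
$\epsilon T$. This event is determined by the first $n_o$ tosses of each coin,
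and on it those tosses determine the trajectory. The chance of missing a given
state is at least halved every $\lceil2\theta\rceil$ steps. With Lemma 1, this
gives $\Prob_P(\mathcal G^{c})\leq CT^{2}e^{-c/\epsilon}$.

Given $z$, the likelihood ratio of one coin relative to $P$ has second moment
\[
\E(1+\delta\delta'/\mu)^{n}\leq\E e^{n\delta\delta'/\mu}
\leq e^{C(m^{2}+\omega^{2}\rho^{4})},
\]
where $\delta'$ is an independent copy of $\delta$. For $|m|\leq1$, the last
step uses $\E\delta\delta'=m^{2}$ and
$\E(\delta\delta')^{2}=(m^{2}+\omega\rho^{2})^{2}$. For $|m|>1$, it uses
$|\delta\delta'|\leq4m^{2}$. The product over all coins is at most $e^{CK^{2}}$,
and $K^{2}=\epsilon^{-1/2}$. By Cauchy--Schwarz, $\mathcal G^{c}$ has
probability at most $T^{-4}$ under the random perturbation.

Call $P'$ \emph{admissible} if it is a possible value of the perturbation and
$\Prob_{P'}(\mathcal G^{c})\leq T^{-2}$. By Markov's inequality, $P'$ is
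admissible with probability at least $1-T^{-2}$.

For an admissible chain, stationarity gives $Tp_e'=\E_{P'}N_e$, so
$|p_e'/p_e-1|\leq2\rho$. Restarting every $\lfloor\epsilon T\rfloor$ steps shows
that its mean hitting times are at most $2\epsilon T$. Hence
$\theta(P')\leq2\epsilon T$. Since $\by\cdot\nabla\pi_i$ does not depend on the
chain, $\mathcal V_2(P')=[1+O(\rho)]\mathcal V_2(P)$. Step 1 applied at $P'$
gives
\[
T^{2}\mathcal V_1(P')=[1+O(\rho)]\sum_o\Big(\frac{df_o}{d\delta_o}\Big)^{2},
\qquad\frac{df_o}{d\delta_o}=l_o+O(\bar a_o|\delta_o|).
\]
By Eq.~\eqref{sigma},
$\sum_o\bar a_o^{2}\delta_o^{2}\leq C(\epsilon^{2}K^{2}+\rho^{2})\sigma^{2}$. So
$|\mathcal V_1(P')-\mathcal V_1(P)|\leq C\rho\mathcal V$. Every admissible chain
thus has the closeness properties in the theorem.

\emph{Step 5: conclusion.} Draw $X_0\sim\pi$ independently of the tosses. On
$\mathcal G$, generate the trajectory and let $\hat z$ be
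$[TF-T\by\cdot\bb(P)-c_0]/\sigma$, clipped to $[-K,K]$. Off $\mathcal G$, put
$\hat z=0$.

Let $\mathcal R$ be the supremum of $\E_{P'}[F-\by\cdot\bb(P')]^{2}$ over
admissible stationary chains. For these chains $\pi\leq\pi'/(1-2\rho)$. Clipping
does not increase the distance to $z$, so Eq.~\eqref{target} gives
\[
\|\hat z-z\|_2\leq\frac T\sigma\sqrt{\frac{\mathcal R}{1-2\rho}}
+C\rho+\frac{CK}T.
\]
With Eqs.~\eqref{sigma} and \eqref{vt}, this yields
$\mathcal R\geq(1-C\rho)\mathcal V$. After we enlarge $C$, some admissible chain
satisfies Eq.~\eqref{thm2}. \hfill$\square$

\subsection*{E. Proof of Theorem 3}

Let $z=1/\ln T$. Use the first $\lfloor zT\rfloor$ steps as a pilot run, with
occupation frequencies $\hat\pi_i$, and put
$r_i=\lfloor(1-4z)T\hat\pi_i\rfloor$. In the rest of the trajectory, keep only
the first $r_i$ departures from each state $i$. Let $\tilde N_e$ count the edge
$e$ among them. With the harmonic numbers $H(r)=\sum_{m=1}^{r}1/m$, which are
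familiar from entropy estimation \cite{grassberger}, define
\begin{equation}
\tilde{\bb}=\sum_{e=(i\mapsto j)}(\nabla p_e)
\big[H(\tilde N_e)-H(r_i)-\ln P_e^{0}\big].
\end{equation}
If some $r_i\leq0$, or some state has too few departures, we drop all the
harmonic numbers. In every case $T|\by\cdot(\tilde{\bb}-\bb)|$ is at most $s$
times a fixed power of $T$, so negligible events can again be ignored.

Apply Lemma 1 to the two parts of the trajectory. Outside a negligible event,
$|\hat\pi_i/\pi_i-1|\leq z$, and the second part has at least
$(1-z)^{2}\mu_i\geq r_i$ departures from each $i$. Condition on a pilot run with
the first property, and generate the second part from fresh stacks. We may then
treat the rows $(\tilde N_e)_{e\in i}$ as independent multinomial vectors of
fixed sizes $r_i=[1+O(z)]\mu_i$.

The representation $H(r)=\int_0^1(1-t^{r})/(1-t)\,dt$ gives
\[
\E H(\tilde N_e)-H(r_i)=\ln P_e+\sum_{m>r_i}\frac{(1-P_e)^{m}}m.
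\]
The last sum is at most $e^{-c/\epsilon^{2}}$. The squared bias of
$T\by\cdot\tilde{\bb}$ is therefore $O(\epsilon^{2}s^{2})$.

The increments of $H(r)-\ln(r+\frac12)$ are $O((r+1)^{-3})$. By Efron--Stein,
replacing $H(\tilde N_e)$ with $\ln(\tilde N_e+\frac12)$ changes the
contribution of state $i$ by a term of variance $\lesssim\epsilon^{2}s_i^{2}$.
Up to a constant, that contribution then becomes $\mu_i/r_i$ times the function
$\Phi_i$ of Sec.~C. Here $\alpha=1/2$, the numbers $(\mu_i,\mu_e)$ are replaced
by $(r_i,r_iP_e)$, and $\xi_i=0$.

Equations~\eqref{expand}, \eqref{es} and \eqref{row} concern one stack with a
fixed number of cards, and they do not involve $\ell$. Applied with $v'=v$, they
show that state $i$ contributes the variance
\[
[1+O(z)]\Big[\sum_{e\in i}\mu_ev_e^{2}+\tfrac12(k_i-1)u_i^{2}\Big],
\]
because all errors $\lesssim\epsilon$ are at most $z$. The rows are independent,
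so these variances add up to $[1+O(z)]T^{2}\mathcal V$. Since
$s^{2}\leq2T^{2}\mathcal V$, averaging over the pilot run completes the proof.
\hfill$\square$

\end{document}
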